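\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\Isoft}{I_{\mathrm{soft}}}
\newcommand{\Istiff}{I_{\mathrm{stiff}}}
\newcommand{\Osoft}{\Omega_\eps^{\mathrm{soft}}}
\newcommand{\Ostiff}{\Omega_\eps^{\mathrm{stiff}}}
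\newcommand{\Wsoft}{W_{\mathrm{soft}}}
\newcommand{\Wstiff}{W_{\mathrm{stiff}}}

\title[An elementary proof of asymptotic rigidity]{An elementary proof of asymptotic rigidity\\ for layered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christowiak and Kreisbeck characterized the weak limits of deformations whose gradients are close to rotations on fine parallel layers. We give a short proof of their theorem, for all dimensions and exponents and in the whole optimal scaling regime. It uses neither the geometric rigidity estimate of Friesecke, James and M\"uller nor a compactness argument for rotations, and different layers are never compared. Instead, an elementary $L^1$-estimate on balls shows that almost every horizontal slice of the limit is moved rigidly. We also give a short proof of the associated homogenization theorem, in which the polyconvexity hypothesis is no longer needed.
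\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Liouville and Reshetnyak~\cite{Res67}, a deformation of a connected body is a rigid motion as soon as its gradient is a rotation almost everywhere. Friesecke, James \& M\"uller~\cite{FJM02} made this quantitative: the distance of a gradient from a single rotation is controlled in $L^2$ by its pointwise distance from $SO(n)$. The same is true in $L^p$ for $1<p<\infty$, see~\cite{Con26} for a recent exposition. If the constraint acts only on a family of thin parallel layers, then each layer has its own rigid motion. Christowiak \& Kreisbeck~\cite{ChK17,ChK20} determined what remains of rigidity when the layers become infinitely fine. The purpose of this note is to give a simpler proof of their result.

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain and fix $\lambda\in(0,1)$. With $\Isoft=\Z+(0,\lambda)$ and $\Istiff=\R\setminus\Isoft$, the two phases at scale $\eps>0$ are
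\[
\Osoft=\{x\in\Omega: x_n\in\eps\Isoft\}\qquad\text{and}\qquad \Ostiff=\{x\in\Omega: x_n\in\eps\Istiff\}.
\]
As in~\cite{ChK20}, the domain is called \emph{cross-section connected} if $\Omega\cap\{x_n=t\}$ is connected for every $t$. It is called \emph{flat} if every nonempty set $\overline\Omega\cap\{x_n=t\}$ has interior points relative to the hyperplane $\{x_n=t\}$.

\begin{theorem}[{\cite[Theorem~1.1]{ChK20}}]\label{thm:main}
Let $1<p<\infty$, and assume that the bounded Lipschitz domain $\Omega$ is flat and cross-section connected.

i) If $u_\eps\weakly u$ in $W^{1,p}(\Omega;\R^n)$ and, for some $\alpha>p$ and $C>0$,
\begin{equation}\label{eq:hyp}
\int_{\Ostiff}\dist^p(\nabla u_\eps,SO(n))\dd x\leq C\eps^\alpha\qquad\text{for all }\eps,
\end{equation}
then there are $R\in W^{1,p}(\Omega;SO(n))$ and $b\in W^{1,p}(\Omega;\R^n)$ such that
\begin{equation}\label{eq:form}
u(x)=R(x)x+b(x),\qquad \partial_iR=0\ \text{ and }\ \partial_ib=0\quad\text{for } i=1,\dots,n-1.
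\end{equation}

ii) Conversely, every $u$ of this form is the weak limit in $W^{1,p}(\Omega;\R^n)$ of maps $u_\eps$ with $\nabla u_\eps\in SO(n)$ a.e.~in $\Ostiff$.
\end{theorem}

The proof of $i)$ in~\cite{ChK20} applies the estimate of~\cite{FJM02} on each stiff layer, using the scaling of its constant on thin domains, and extends the resulting approximation to the soft layers. The rotations of different layers are then compared through a reverse Poincar\'e inequality. They converge by the Fr\'echet--Kolmogorov theorem, and difference quotients give the regularity of their limit. Later work on $BV$-deformations~\cite{DFK} and on fibers~\cite{EKR} also proceeds through compactness of piecewise constant rotations.

We do not construct a rotation field for $\eps>0$ at all. We consider the $L^1$-distance of the slice $u(\cdot,t)$ \emph{of the limit} from the set of rigid maps. This function of $t$ does not depend on $\eps$. Its integral over the middle halves of the stiff layers tends to zero, and since these sets are equidistributed, it vanishes. The coefficients of the rigid slices are weighted averages of $u(\cdot,t)$, so they inherit the regularity of $u$.

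This argument only requires control of the deformation, not of its gradient, and only on balls. The estimate in question, Lemma~\ref{lem:ball}, has a direct proof. After the usual Lipschitz truncation, integration along segments shows that distances can hardly increase, and one integration by parts shows that on average they can hardly decrease. No elliptic regularity, Korn inequality or singular integral is involved.

\begin{remark}
a) In place of~\eqref{eq:hyp} we use only the weaker condition
\begin{equation}\label{eq:L1}
\frac1\eps\int_{\Ostiff}\dist(\nabla u_\eps,SO(n))\dd x\to0.
\end{equation}
Under~\eqref{eq:hyp}, H\"older's inequality bounds this expression by $C\eps^{\alpha/p-1}$. Mere boundedness in~\eqref{eq:L1} is not enough, as the bending examples in~\cite[Section~2]{ChK20} show.

b) Estimates like Lemma~\ref{lem:ball} go back to Kohn~\cite{Koh82}, who treats bi-Lipschitz maps with a different strain measure and also works with the distortion of mutual distances. The last step of our proof of the lemma is an integrated form of a classical proof of Liouville's theorem (see~\cite[Theorem~1.1]{Con26}) and uses the double centering known from multidimensional scaling. Much more general results on maps that almost preserve distances are in~\cite{HaM26,Sco26}. The comparison of volume and second moment in Step~2 was suggested by the proof of Liouville's theorem on the sphere by Luckhaus \& Zemas~\cite{LuZ22}.

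c) Smoothing at the scale of the thickness is a standard device in plate theory~\cite{FJM06}. The reparametrization used for $ii)$ is the one of~\cite[Lemma~4.3]{ChK20}, see also~\cite{DFK,EKR}. We apply it to $R$ and $b$ together, which gives the approximating maps by a formula.
\end{remark}

In~\cite{ChK20}, Theorem~\ref{thm:main} is used to homogenize layered high-contrast materials. That result assumes that $p>n$ and that the quasiconvex envelope of the soft energy density is polyconvex, and the authors ask whether the second assumption can be dropped. Theorem~\ref{thm:hom} shows that both can.

\medskip
\textbf{Structure of the article.}
Section~\ref{sec:ball} contains the estimate on balls. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}, with one observation on flat domains deferred to the appendix. Section~\ref{sec:hom} treats homogenization and is not needed for Theorem~\ref{thm:main}.

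\medskip
\textbf{Notation.}
We write $x=(x',x_n)$ and $\nabla=(\nabla',\partial_n)$. Matrices carry the Frobenius norm, and $d(F)=\dist(F,SO(n))$. A cuboid is a product $\omega\times J$ of an open cube $\omega\subset\R^{n-1}$ and a bounded open interval $J$. The projection of $\Omega$ onto the $x_n$-axis is $J_\Omega=(t_-,t_+)$. Constants $C$ may change from line to line and never depend on $\eps$. We use repeatedly that $\one_{\eps K}$ converges weakly$^*$ in $L^\infty(\R)$ to $|K\cap(0,1)|$ if $K\subset\R$ is measurable and $1$-periodic. Statements from~\cite{ChK20} are quoted from the arXiv version of August 2018.

\section{A rigidity estimate on balls}\label{sec:ball}

We recall the Lipschitz truncation lemma, a standard consequence of the maximal inequality (see e.g.~\cite[Proposition~A.1]{FJM02}). If $B$ is the unit ball, $u\in W^{1,1}(B;\R^n)$ and $\mu>0$, then there is a Lipschitz map $w:B\to\R^n$ with
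\begin{equation}\label{eq:trunc}
\|\nabla w\|_{L^\infty(B)}\leq C(n)\mu\qquad\text{and}\qquad |\{u\neq w\}|\leq\frac{C(n)}{\mu}\int_{\{|\nabla u|>\mu\}}|\nabla u|\dd x.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $B\subset\R^n$ be a ball of radius $r$ and $u\in W^{1,1}(B;\R^n)$. Then there are $Q\in O(n)$ and $c\in\R^n$ such that
\[
\int_B|u(x)-Qx-c|\dd x\leq C(n)\,r\int_B d(\nabla u)\dd x.
\]
\end{lemma}

\begin{proof}
By translation and scaling, let $B$ be the unit ball. Set $\delta=\int_Bd(\nabla u)\dd x$. All constants in this proof depend only on $n$.

\textit{Step 1: Reduction to Lipschitz maps.}
Take $w$ from~\eqref{eq:trunc} with $\mu=2\sqrt n$. Since $|F|\leq2d(F)$ for $|F|>\mu$, we have $|\{u\neq w\}|\leq C\delta$, and hence
\[
\int_B|\nabla u-\nabla w|\dd x\leq\int_{\{u\neq w\}}\big(d(\nabla u)+C\big)\dd x\leq C\delta.
\]
Thus $\int_Bd(\nabla w)\dd x\leq C\delta$, and by Poincar\'e's inequality it suffices to prove the lemma for $w$. We may therefore assume that $\int_Bu\dd x=0$ and $|u|+|\nabla u|\leq C$. Comparing $F=\nabla u(x)$ with a nearest rotation $P$, for which $\det P=1$ and $\cof P=P$, we get for all $z\in\R^n$
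\begin{equation}\label{eq:alg}
|Fz|^2\leq(1+Cd(F))|z|^2,\qquad |(\cof F)z|\leq(1+Cd(F))|z|,\qquad |\det F-1|\leq Cd(F).
\end{equation}

\textit{Step 2: Distances are almost preserved.}
Let $g(x,y)=|u(x)-u(y)|^2-|x-y|^2$. Integration along segments and the first bound in~\eqref{eq:alg} give
\[
g(x,y)\leq C\int_0^1d\big(\nabla u((1-s)x+sy)\big)\dd s\qquad\text{for a.e.~}(x,y)\in B\times B.
\]
Integrate first in $x$ if $s\leq\frac12$, and first in $y$ otherwise. The substitution has Jacobian at least $2^{-n}$, so the positive part of $g$ satisfies $\iint g_+\leq C\delta$.

For a lower bound, test the Piola identity $\Div\cof\nabla u=0$ with $\phi u$, where $\phi=\frac12(1-|x|^2)$ vanishes on $\partial B$. This yields
\[
n\int_B\phi\det\nabla u\dd x=\int_Bu\cdot(\cof\nabla u)x\dd x.
\]
For the identity map, the same formula reads $n\int_B\phi\dd x=\int_B|x|^2\dd x$. Hence, by~\eqref{eq:alg},
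\[
\int_B|x|^2\dd x\leq\int_B|u||x|\dd x+C\delta\leq\frac12\int_B\big(|u|^2+|x|^2\big)\dd x+C\delta.
\]
As $u$ and $x$ have mean zero, it follows that $\iint g=2|B|\int_B(|u|^2-|x|^2)\dd x\geq-C\delta$. Altogether,
\[
\iint|g|=2\iint g_+-\iint g\leq C\delta.
\]

\textit{Step 3: Choice of the isometry.}
The function $k(x,y)=x\cdot y-u(x)\cdot u(y)$ has mean zero in each variable, and $g-2k$ is the sum of a function of $x$ and a function of $y$. So $2k$ is obtained from $g$ by subtracting its mean in $x$ and its mean in $y$ and adding its total mean. In particular, $\iint|k|\leq2\iint|g|\leq C\delta$.

Define $m>0$ by $\int_By\otimes y\dd y=m\Ibb$, and let $A=\frac1m\int_Bu(y)\otimes y\dd y$. Then
\[
x-A^Tu(x)=\frac1m\int_Bk(x,y)\,y\dd y\qquad\text{and}\qquad \Ibb-A^TA=\frac1m\int_B\big(x-A^Tu(x)\big)\otimes x\dd x.
\]
Therefore $\int_B|x-A^Tu|\dd x\leq C\delta$ and $|\Ibb-A^TA|\leq C\delta$. Each singular value $\sigma$ of $A$ satisfies $|\sigma-1|\leq|\sigma^2-1|$, so there is $Q\in O(n)$ with $|A-Q|\leq C\delta$. We conclude by integrating
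\[
|u-Qx|=|Q^Tu-x|\leq|A^Tu-x|+C|A-Q|.\qedhere
\]
\end{proof}

\section{Proof of necessity in Theorem~\ref{thm:main}}\label{sec:nec}

Let $V$ be the set of matrices in $\R^{n\times(n-1)}$ with orthonormal columns.

\begin{definition}
A map from an open subset of $\R^{n-1}$ to $\R^n$ is \emph{rigid} if it agrees a.e.~with $x'\mapsto Ax'+c$ for some $A\in V$ and $c\in\R^n$. We say that $u\in L^1(\Omega;\R^n)$ has \emph{rigid slices} if, for every cuboid $\omega\times J\subset\subset\Omega$, the map $u(\cdot,t)$ is rigid on $\omega$ for a.e.~$t\in J$.
\end{definition}

\begin{proposition}\label{prop:slices}
If $u_\eps\in W^{1,1}(\Omega;\R^n)$ satisfy~\eqref{eq:L1} and $u_\eps\to u$ in $L^1(\Omega;\R^n)$, then $u$ has rigid slices.
\end{proposition}

\begin{proof}
Fix a cuboid $\omega\times J\subset\subset\Omega$ and let $\eps$ be small.

\textit{Step 1: Smoothing inside the stiff layers.}
Set $r=\frac{1-\lambda}4\eps$ and $J_\eps=\{t\in J:\dist(t,\eps\Isoft)>r\}$. Then $B_r(x)\subset\Ostiff$ for all $x\in\omega\times J_\eps$. Let $v_\eps=\rho_r*u_\eps$, where $\rho_r$ is a standard mollifier supported in $B_r(0)$, and note that $v_\eps\to u$ in $L^1(\omega\times J;\R^n)$.

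For $x\in\omega\times J_\eps$, let $a(y)=Qy+c$ be given by Lemma~\ref{lem:ball} for $u_\eps$ on $B_r(x)$. The first and second derivatives of $\rho_r*(u_\eps-a)$ at $x$ are $\nabla v_\eps(x)-Q$ and $\nabla^2v_\eps(x)$. Letting the derivatives fall on $\rho_r$, we find
\[
\dist(\nabla'v_\eps(x),V)+r|\nabla^2v_\eps(x)|\leq\frac C{r^{n+1}}\int_{B_r(x)}|u_\eps-a|\dd y\leq\frac C{r^n}\int_{B_r(x)}d(\nabla u_\eps)\dd y.
\]
By Fubini's theorem and~\eqref{eq:L1},
\begin{equation}\label{eq:smooth}
\int_{\omega\times J_\eps}\big(\dist(\nabla'v_\eps,V)+|\nabla^2v_\eps|\big)\dd x\leq\frac C\eps\int_{\Ostiff}d(\nabla u_\eps)\dd x\to0.
\end{equation}

\textit{Step 2: The slices of the limit.}
For $f\in L^1(\omega;\R^n)$, let $D(f)$ be the $L^1$-distance of $f$ from the set of rigid maps on $\omega$. This set is closed, so $D(f)=0$ only if $f$ is rigid. For $f\in C^2(\overline\omega;\R^n)$, let $M$ be the mean of $\nabla'f$ and $A\in V$ a point nearest to $M$. Then $|\nabla'f-A|\leq\dist(\nabla'f,V)+2|\nabla'f-M|$, and two applications of Poincar\'e's inequality give
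\[
D(f)\leq C\int_\omega|\nabla'f-A|\dd x'\leq C\int_\omega\big(\dist(\nabla'f,V)+|\nabla'\nabla'f|\big)\dd x'.
\]
We use this for $f=v_\eps(\cdot,t)$. Since $D$ is $1$-Lipschitz,~\eqref{eq:smooth} implies that
\[
\int_{J_\eps}D(u(\cdot,t))\dd t\leq\|u-v_\eps\|_{L^1(\omega\times J)}+\int_{J_\eps}D(v_\eps(\cdot,t))\dd t\to0.
\]
But $t\mapsto D(u(\cdot,t))$ is a fixed function in $L^1(J)$, so the left-hand side tends to $\frac{1-\lambda}2\int_JD(u(\cdot,t))\dd t$. Hence $D(u(\cdot,t))=0$ for a.e.~$t\in J$.
\end{proof}

It remains to read off the regularity. This is where the assumptions on the shape of $\Omega$ enter.

\begin{lemma}\label{lem:repr}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $u\in W^{1,p}(\Omega;\R^n)$ have rigid slices. Then there are $\Sigma\in W^{1,p}(J_\Omega;SO(n))$ and $\beta\in W^{1,p}(J_\Omega;\R^n)$ with
\begin{equation}\label{eq:1d}
u(x)=\Sigma(x_n)x+\beta(x_n)\qquad\text{for a.e.~}x\in\Omega.
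\end{equation}
\end{lemma}

\begin{proof}
Cover $\Omega$ by countably many compactly contained cuboids. For a.e.~$t\in J_\Omega$, the map $u(\cdot,t)$ is then locally rigid on the cross-section at height $t$. As the latter is connected, $u(x',t)=A(t)x'+c(t)$ a.e.~on it, with a single $A(t)\in V$ and $c(t)\in\R^n$.

If $\omega\times J\subset\Omega$ is any cuboid and $\eta\in C_c^\infty(\omega)$ has integral one, then for a.e.~$t\in J$
\[
A(t)=-\int_\omega u(x',t)\otimes\nabla'\eta(x')\dd x',\qquad c(t)=\int_\omega\big(u(x',t)-A(t)x'\big)\eta(x')\dd x'.
\]
Since $u,\partial_nu\in L^p$, these formulas show that $A$ and $c$ are of class $W^{1,p}$ on $J$. By Lemma~\ref{lem:flat}, finitely many such intervals cover $J_\Omega$, so $A$ and $c$ are of class $W^{1,p}$ on $J_\Omega$.

Complete $A(t)$ to a rotation $\Sigma(t)=(A(t)|\nu(t))$. The vector $\nu$ is the cross product of the columns of $A$. It is thus a polynomial in bounded $W^{1,p}$-functions and belongs to $W^{1,p}$ as well. Finally, set $\beta(t)=c(t)-t\nu(t)$.
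\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,i)]
Condition~\eqref{eq:hyp} implies~\eqref{eq:L1}, and $u_\eps\to u$ in $L^1$ by Rellich's theorem. Apply Proposition~\ref{prop:slices} and Lemma~\ref{lem:repr}, and take $R(x)=\Sigma(x_n)$ and $b(x)=\beta(x_n)$.
\end{proof}

\section{Proof of sufficiency in Theorem~\ref{thm:main}}\label{sec:suff}

Let $\varphi_\eps(t)=\frac1\lambda\int_0^t\one_{\eps\Isoft}(s)\dd s$. This function is constant on each stiff interval and maps $\eps(j,j+\lambda)$ affinely onto $\eps(j,j+1)$ for every $j\in\Z$. Consequently, $|\varphi_\eps(t)-t|\leq\eps$ and
\begin{equation}\label{eq:subst}
\int_{\eps\Isoft}|h\circ\varphi_\eps|^p\dd t=\lambda\int_\R|h|^p\dd t\qquad\text{for all }h\in L^p(\R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,ii)]
On each cuboid in $\Omega$, the functions $R$ and $b$ depend only on $x_n$. Thus $u$ has rigid slices, and Lemma~\ref{lem:repr} provides the representation~\eqref{eq:1d}. Extend $\Sigma$ and $\beta$ continuously to $\R$ by constants, and define
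\begin{equation}\label{eq:weps}
w_\eps(x)=\Sigma(\varphi_\eps(x_n))\,x+\beta(\varphi_\eps(x_n)).
\end{equation}
Since $\Sigma$ and $\beta$ are uniformly continuous, $w_\eps\to u$ uniformly on $\Omega$. Moreover,
\begin{equation}\label{eq:gradw}
\nabla w_\eps(x)=\Sigma(\varphi_\eps(x_n))+\tfrac1\lambda\one_{\eps\Isoft}(x_n)\big(\Sigma'(\varphi_\eps(x_n))x+\beta'(\varphi_\eps(x_n))\big)\otimes e_n.
\end{equation}
This is a rotation a.e.~in $\Ostiff$, and it is bounded in $L^p(\Omega)$ by~\eqref{eq:subst}. Hence $w_\eps\weakly u$ in $W^{1,p}(\Omega;\R^n)$, and we can take $u_\eps=w_\eps$.
\end{proof}

\section{Homogenization of layered materials}\label{sec:hom}

Let $\Omega$ and $p$ be as in Theorem~\ref{thm:main}. Let $\Wsoft,\Wstiff:\R^{n\times n}\to[0,\infty)$ be continuous with
\[
c|F|^p-C\leq\Wsoft(F)\leq C(1+|F|^p),\qquad \Wstiff(F)\geq c\,d(F)^p,\qquad \Wstiff=0\text{ on }SO(n),
\]
for some $c,C>0$. The last condition is implicit in~\cite{ChK20}, where it is used for the upper bound. On the space $L^p_0(\Omega;\R^n)$ of $L^p$-maps with mean zero, define
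\[
E_\eps(u)=\eps^{-\alpha}\int_{\Ostiff}\Wstiff(\nabla u)\dd x+\int_{\Osoft}\Wsoft(\nabla u)\dd x
\]
if $u\in W^{1,p}(\Omega;\R^n)$, and $E_\eps(u)=\infty$ otherwise. We write $W$ for the quasiconvex envelope of $\Wsoft$. For $p>n$ and polyconvex $W$, the next statement is~\cite[Theorem~5.2]{ChK20}.

\begin{theorem}\label{thm:hom}
Let $\alpha>p$. As $\eps\to0$, sequences of bounded energy are relatively compact in $L^p$, and $E_\eps$ $\Gamma$-converges in the strong topology of $L^p_0(\Omega;\R^n)$ to
\[
E_{\mathrm{hom}}(u)=\begin{cases}\displaystyle\lambda\int_\Omega W\big(\tfrac1\lambda(\nabla u-(1-\lambda)R)\big)\dd x&\text{if $u$ is as in~\eqref{eq:form}},\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

Here $R$ is determined by $u$, because $Re_i=\partial_iu$ for $i<n$. In particular, $R(x)=\Sigma(x_n)$ with $\Sigma$ from~\eqref{eq:1d}. We use three classical facts about $W$, see~\cite{AcF84} and~\cite[Chapters~5, 8 and~9]{Dac08}.
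\begin{itemize}
\item[(Q1)] $|W(F)-W(G)|\leq C(1+|F|^{p-1}+|G|^{p-1})|F-G|$ for all $F,G\in\R^{n\times n}$.
\item[(Q2)] For fixed $F\in L^p(\Omega;\R^{n\times n})$, the functional $z\mapsto\int_\Omega W(F+\nabla z)\dd x$ is sequentially weakly lower semicontinuous on $W^{1,p}(\Omega;\R^n)$.
\item[(Q3)] If $U$ is open and bounded, $w\in W^{1,p}(U;\R^n)$ and $\delta>0$, then there is $\psi\in W_0^{1,p}(U;\R^n)$ with $\|\psi\|_{L^p(U)}\leq\delta$ and $\int_U\Wsoft(\nabla w+\nabla\psi)\dd x\leq\int_UW(\nabla w)\dd x+\delta$.
\end{itemize}
As in~\cite{ChK20,Mul87}, the lower bound is obtained by comparison with an explicit approximating sequence. The point here is that the gradient of the difference tends to zero strongly on the stiff layers, so that (Q2) can be applied on all of $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
A sequence of bounded energy satisfies~\eqref{eq:hyp} and is bounded in $W^{1,p}$ by Poincar\'e's inequality. It is thus relatively compact in $L^p$, and by Theorem~\ref{thm:main} its limit points have the form~\eqref{eq:form}. It therefore suffices to prove the two bounds for $u\in L^p_0(\Omega;\R^n)$ of that form. Let $w_\eps$ be given by~\eqref{eq:weps}, and set
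\[
F=\tfrac1\lambda(\nabla u-(1-\lambda)R)=\Sigma(x_n)+\tfrac1\lambda\big(\Sigma'(x_n)x+\beta'(x_n)\big)\otimes e_n.
\]
We have $\|h\circ\varphi_\eps-h\|_{L^p(\eps\Isoft)}\to0$ for all $h\in L^p(\R)$. This is clear for $h\in C_c(\R)$ and follows in general by density and~\eqref{eq:subst}. Hence~\eqref{eq:gradw} gives
\begin{equation}\label{eq:strongw}
\|\nabla w_\eps-R\|_{L^p(\Ostiff)}+\|\nabla w_\eps-F\|_{L^p(\Osoft)}\to0.
\end{equation}

\textit{Step 1: Upper bound.}
Apply (Q3) to $w_\eps$ on $U=\Osoft$ with $\delta=\eps$, and extend the resulting $\psi_\eps$ by zero. Let $u_\eps$ be $w_\eps+\psi_\eps$ minus its mean. Then $u_\eps\to u$ in $L^p$ and $\nabla u_\eps\in SO(n)$ a.e.~in $\Ostiff$. By (Q1) and~\eqref{eq:strongw},
\[
E_\eps(u_\eps)\leq\int_{\Osoft}W(\nabla w_\eps)\dd x+\eps=\int_{\Osoft}W(F)\dd x+o(1)\to E_{\mathrm{hom}}(u).
\]

\textit{Step 2: Strong convergence on the stiff layers.}
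Now let $u_\eps\to u$ in $L^p$ be any sequence of bounded energy, so that $u_\eps\weakly u$ in $W^{1,p}$. Let $\chi_\eps(x)=\one_{\eps\Istiff}(x_n)$ and $i<n$. The functions $\chi_\eps\partial_i(u-u_\eps)=\partial_i(\chi_\eps(u-u_\eps))$ are bounded in $L^p$ and tend to zero in distributions, hence weakly in $L^p$. Choose measurably a rotation $P_\eps(x)$ nearest to $\nabla u_\eps(x)$. As $P_\eps e_i$ and $Re_i=\partial_iu$ are unit vectors,~\eqref{eq:hyp} yields
\[
\frac12\int_{\Ostiff}|Re_i-P_\eps e_i|^2\dd x=\int_{\Ostiff}(Re_i-P_\eps e_i)\cdot Re_i\dd x=\int_\Omega\chi_\eps\partial_i(u-u_\eps)\cdot Re_i\dd x+o(1)\to0.
\]
Rotations are bounded, and their last column is a Lipschitz function of the others. Thus $\|R-P_\eps\|_{L^p(\Ostiff)}\to0$, and by~\eqref{eq:hyp} also $\|\nabla u_\eps-R\|_{L^p(\Ostiff)}\to0$.

\textit{Step 3: Lower bound.}
The maps $z_\eps=u_\eps-w_\eps$ converge weakly to zero in $W^{1,p}$, and $\|\nabla z_\eps\|_{L^p(\Ostiff)}\to0$ by Step~2 and~\eqref{eq:strongw}. Using $\Wsoft\geq W$, (Q1) and~\eqref{eq:strongw}, we obtain
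\[
E_\eps(u_\eps)\geq\int_{\Osoft}W(F+\nabla z_\eps)\dd x+o(1)=\int_\Omega W(F+\nabla z_\eps)\dd x-\int_{\Ostiff}W(F)\dd x+o(1).
\]
It follows from (Q2) that
\[
\liminf_{\eps\to0}E_\eps(u_\eps)\geq\int_\Omega W(F)\dd x-(1-\lambda)\int_\Omega W(F)\dd x=E_{\mathrm{hom}}(u).\qedhere
\]
\end{proof}

\appendix
\section{An auxiliary result on flat domains}

A flat Lipschitz domain contains cuboids that reach its lowest and its highest level. This fact is also used in~\cite[Corollary~3.8]{ChK20}, and we include a proof for completeness.

\begin{lemma}\label{lem:flat}
If $\Omega$ is a bounded, flat Lipschitz domain, then there are finitely many cuboids $\omega_j\times J_j\subset\Omega$ with $\bigcup_jJ_j=J_\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega$ is open, each compact subinterval of $J_\Omega$ can be covered in this way. It is thus enough to find a cuboid $\omega\times(t_-,t_-+s)\subset\Omega$, the argument at $t_+$ being the same.

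By flatness, $\partial\Omega$ contains a relatively open disc $\Delta$ of the hyperplane $\{x_n=t_-\}$. Near its center $z$, the boundary is a graph over some hyperplane $H$. So the orthogonal projection $\pi$ onto $H$ is injective on $\partial\Omega\cap U$ for a neighborhood $U$ of $z$, and we may assume that $\Delta\subset U$. Being affine and injective on $\Delta$, the map $\pi$ sends $\Delta$ onto a neighborhood of $\pi(z)$ in $H$. By injectivity, all points of $\partial\Omega$ close to $z$ then lie in $\Delta$.

A small half-ball $B_\varrho(z)\cap\{x_n>t_-\}$ therefore does not meet $\partial\Omega$. It meets $\Omega$, because $z\in\overline\Omega$ and $\Omega\subset\{x_n>t_-\}$. Being connected, it lies in $\Omega$, and it contains a cuboid as required.
\end{proof}

\end{document}
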